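\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\title{A Kronecker--Weber theorem for binary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bof}[theorem]{}
\newtheorem{main}{Theorem}
\newenvironment{para}{\begin{bof}\rm}{\end{bof}}
\def\pf{\noindent{\it Proof.} }
\def\qed{\hfill$\Box$\medskip}
\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}\def\CC{\mathbb C}
\def\FF{\mathcal F}\def\mm{\mathfrak m}\def\PP{\mathfrak P}
\def\N{{\rm N}}\def\Gal{{\rm Gal}}\def\ab{^{\rm ab}}\def\ti{^\times}

\begin{document}
\maketitle

\begin{quote}
{\bf\footnotesize We determine the Galois number fields in which the
splitting of a prime $p$ is governed by the representations of $p$ by
binary quadratic forms. That is, we describe the compositum of the ray
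class fields of all quadratic fields. We do the same for the ray class
fields and for the ring class fields of imaginary quadratic fields. It
follows that if $\alpha$ lies in a real quadratic field and is not a
perfect power up to sign, then $\alpha^{(p-1)/n}\bmod p$ is governed by
binary forms exactly when $n$ divides an explicit number
$n(\alpha)\in\{12,24,48\}$. For example, binary forms decide whether $7$
is a 16th power modulo $p$, and they cannot do so for $3$ or $5$.}
\end{quote}

\section{Introduction}

Gauss showed that $2^{(p-1)/4}\bmod p$ can be read off from $p=x^2+y^2$.
Western expressed the octic character of any prime through the forms
$x^2+y^2$ and $x^2+2y^2$ (see [E]). By a theorem of Cunningham and Aigner
the same two forms decide whether $2$ is a 16th power, while the criteria
of Hasse and Evans for 32nd powers use more variables (see [HW]). For
real quadratic units there are laws of this kind due to Barrucand and
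Cohn [BC], Lehmer [L], Leonard and Williams [LW], Halter-Koch [H],
Sun [S] and others. Beli [B] proved four conjectures of Sun on quartic
characters of units, and outlined a method for $\alpha^{(p-1)/4}$ which
applies to any integer $\alpha$ of a real quadratic field.

In this paper we determine when a law of this kind exists, first for an
arbitrary Galois field and then for power residues.

Consider the following subfields of $\overline\QQ\subset\CC$:

$\Omega$, the compositum of the fields $K\ab$ for all quadratic fields $K$;

$\Omega^-$, the compositum of the $K\ab$ for all imaginary quadratic $K$;

$\Sigma$, the compositum of the ring class fields of all imaginary
quadratic $K$.

\noindent Thus $\Sigma$ is generated by the imaginary quadratic numbers
and the singular moduli, and $\Omega^-$ is the field obtained from the
complex multiplication of elliptic curves. If $K$ is restricted to the
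subfields of a multiquadratic field $F$, we write $\Omega_F$,
$\Omega_F^-$, $\Sigma_F$. As we recall in 1.1 and 1.2, these fields are
related to binary forms in the way that cyclotomic fields are related to
congruences for $p$. So we are looking for an analogue of the
Kronecker--Weber theorem.

Let $L/\QQ$ be a finite Galois extension with group $G$. Let $c$ be
complex conjugation and let $G^2$ be the subgroup generated by the
squares. Then $G^2=\Gal(L/L\cap\FF)$, where $\FF$ is the compositum of
all quadratic fields. We say that $c$ {\it inverts} a subgroup if
$cgc^{-1}=g^{-1}$ for all its elements $g$. Such a subgroup is abelian.

Suppose that $G^2$ is abelian. It is a $\ZZ[G]$-module under
conjugation. In any group ring, $\mm$ denotes the ideal generated by $2$
and all $g-1$. So $\theta^{\mm^j}=1$ means that $\theta$ becomes trivial
after any $j$ operations, each of which is a squaring or a commutator
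with an element of $G$.

For each prime $q$ fix an embedding $\overline\QQ\to\overline\QQ_q$. Let
$E_q$ be the compositum of the quadratic extensions of $\QQ_q$, and let
$\omega_q$ generate the group of roots of unity of $2$-power order in
$E_q$. Using the local Artin symbol, put
$$\theta_q=(\omega_q,LE_q/E_q)\in G^2,\qquad
e(q)=\begin{cases}{\rm ord}_2(q^2-1)-1&\text{if }q>2,\\
1&\text{if }q=2.\end{cases}$$
For odd $q$ the element $\theta_q$ is simply the square of a generator of
a Sylow $2$-subgroup of the inertia group. For $q=2$ we have
$E_2=\QQ_2(\zeta_{24})$ and $\omega_2=\zeta_8$, where
$\zeta_n=e^{2\pi i/n}$. If $q$ is unramified in $L$ then $\theta_q=1$.

\begin{main}
(i) $L\subseteq\Omega$ iff $G^2$ is abelian and $\theta_q^{\mm^{e(q)}}=1$
for all $q$.

(ii) $L\subseteq\Omega^-$ iff $L\subseteq\Omega$ and $c$ inverts $[G,G]$.

(iii) $L\subseteq\Sigma$ iff $c$ inverts $G^2$ and
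$\theta_q^{\mm^{e(q)-1}}=1$ for all $q$.

In each case the quadratic subfields of
$F_L=\QQ(i,\sqrt q:q\mid 42\,{\rm disc}\,L)$ suffice.
\end{main}

Now let $k=\QQ(\sqrt d)$ with $d>1$ square-free. Let $\alpha\in k\ti$ be
not of the form $\pm\gamma^j$ with $\gamma\in k$ and $j>1$. Denote by
$\mathcal N$ the group of nonzero numbers $x^2-2y^2$ with $x,y\in\QQ$. We
put $n(\alpha)=48$ if both of the following hold:

(a) $\N\alpha=a^2$, or $d=2$ and $\N\alpha=2a^2$, for some $a\in\mathcal N$;

(b) $\alpha=u^2-2v^2$ for some $u,v\in k$.

\noindent Otherwise we put $n(\alpha)=24$ if $\N\alpha\in\mathcal N$, and
$n(\alpha)=12$ if $\N\alpha\notin\mathcal N$.

\begin{main}
(i) $\sqrt[n]\alpha\in\Omega$ iff $\sqrt[n]\alpha\in\Omega^-$ iff
$n\mid n(\alpha)$.

(ii) Let $n\mid n(\alpha)$. If $n=8$ or $24$ then
$\sqrt[n]\alpha\in\Omega_F^-$ with $F=k(\zeta_n)$. If $n=16$ or $48$ and
$\N\alpha$ is a square, the same holds with $F=k(\zeta_{n/2},\sqrt\alpha)$.
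\end{main}

Hence the exponent $4$ treated in [B] is the largest power of $2$ that
works for all $\alpha$. Here are the two classical cases.

If $a\in\QQ$ is not a perfect power up to sign, take any $k$ not
containing $\sqrt{|a|}$. Then $n(a)=48$ if every prime $\equiv\pm3\pmod 8$
occurs in $a$ to an even power, and $n(a)=24$ otherwise. In particular,
an odd prime has a 16th power criterion in terms of binary forms iff it
is $\equiv\pm1\pmod 8$.

If $\varepsilon=t+u\sqrt d$ is the fundamental unit of $k$, then
$n(\varepsilon)=24$ when $\N\varepsilon=-1$. When $\N\varepsilon=1$ we have
$n(\varepsilon)=48$, unless $d\equiv1\pmod 8$ and $8\nmid u$, in which
case $n(\varepsilon)=24$. Indeed, (b) can fail only at a split prime over
$2$, where it says that $16$ divides
$\varepsilon^2-1=2u\sqrt d\,\varepsilon$.

To our knowledge the subfields of $\Omega$, $\Omega^-$ and $\Sigma$ have
not been determined before. The closest work, apart from the individual
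laws above, is that of Furuta and Kubota [FK] on central extensions which
are abelian over one quadratic field, and that of K\"uhne [K], who bounds
the exponent of the intersection of one class field with a compositum of
others.

Our theorems name the quadratic fields that are needed, but not the
modulus of the congruences. In \S3 we work out one law completely, the
16th power law for $2+\sqrt3$. We also treat there the primes that do not
split in $F$.

\begin{para}
Let $K$ be a quadratic field of discriminant $\Delta$. Choose a form
$Q=aX^2+bXY+b'Y^2$ with $a>0$ in each proper class of discriminant
$\Delta$, omitting the negative definite classes. Let $\PP$ be a prime of
$\overline\QQ$ over a prime $p$ which splits in $K$ and divides none of
the $a$. We say that a representation $p=Q(x,y)$ is {\it adapted} to $\PP$
if $\gamma=ax+\frac12(b+\sqrt\Delta)y$ lies in $\PP$ and, when $\Delta>0$,
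is positive. This is the usual way of matching the signs in several
representations of $p$; compare [B, \S2].

Equivalently, $\gamma$ is a totally positive generator of
$\mathfrak{ap}$, where $\mathfrak p=\PP\cap K$ and
$\mathfrak a=[a,\frac12(b+\sqrt\Delta)]$. The ideals $\mathfrak a$
represent the narrow ideal classes. Therefore two primes $\PP,\PP'$ not
dividing $M$ have adapted representations by the same form, with
$(x,y)\equiv(x',y')\pmod M$, iff $\mathfrak p,\mathfrak p'$ lie in the
same narrow ray class modulo $M$. Forms of non-fundamental discriminant
give nothing more, since they arise from the forms $Q$ by integral
substitutions.
\end{para}

\begin{lemma}
We have $L\subseteq\Omega_F$ iff there is a modulus $M$ with the following
property. For all but finitely many $p$ which split completely in $F$, the
Frobenius of $\PP\mid p$ in $G$ is determined by the forms and the
residues modulo $M$ in the adapted representations of $p$, for the
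quadratic fields $K\subseteq F$. If $F$ is imaginary, the same holds for
$\Omega_F^-$ and definite forms.
\end{lemma}
\pf By 1.1 these data are equivalent to the Frobenius of $\PP$ in the
compositum $R\supseteq F$ of the narrow ray class fields modulo $M$. By
Chebotarev's theorem every element of $\Gal(LR/F)$ is a Frobenius
infinitely often. So the Frobenius in $R$ determines that in $L$ iff
$L\subseteq R$. \qed

In the same way, by [Co, Theorem 9.4], $L\subseteq\Sigma$ iff there is an
$X$ such that every prime of the form $x^2+ny^2$ for all $1\le n\le X$
splits completely in $L$.

If $p\equiv1\pmod n$ splits in $k$ and is prime to $\alpha$, the Frobenius
of $\PP$ multiplies $\sqrt[n]\alpha$ by the $n$th root of unity congruent
to $\alpha^{(p-1)/n}$ modulo $\PP$. So Theorem 2(ii) gives a law for all
such $p$ if $n=8$ or $24$, and for those where $\alpha$ is a quadratic
residue if $n=16$ or $48$. If $n\nmid n(\alpha)$, no finite set of forms
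and no modulus determine this root of unity.

\section{Proof of the theorems}

We first show that the only obstructions to $L\subseteq\Omega_F$ come from
roots of unity in the completions of $F$. We then compute these
obstructions.

\begin{para}
Let $F$ be an imaginary multiquadratic field of degree $2h\ge4$, with
group $V$ and maximal real subfield $F^+$. We write $\bar y=cy$. The
letter $K$ denotes a quadratic subfield of $F$, and $\N_K=\N_{F/K}$. Let
$I_F$ be the group of finite ideles and let $F_q=F\otimes\QQ_q$. Counting
the characters of $V$ which are trivial on a given element, we get
\begin{equation}
\prod_K\N_Ky=y^h(\N_{F/\QQ}y)^{h-1},
\end{equation}
\begin{equation}
\prod_{K\ {\rm imaginary}}\N_Ky=(\N_{F/\QQ}y\cdot y/\bar y)^{h/2}.
\end{equation}
If $K\ne K'$ are imaginary, $B=KK'$ and $\sigma$ generates $\Gal(B/K)$,
then $\sigma c$ generates $\Gal(B/K')$. Hence
\begin{equation}
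\N_Ky/\N_{K'}y=\sigma\N_{F/B}(y/\bar y).
\end{equation}
Put $T_q=\{t\in F_q\ti:\N_Kt=1\text{ for all }K\}$ and $T=\prod_qT_q$.
By (1) we have $T^h=1$, so $T$ is a subgroup of $I_F$.

Let $P_F$ be the closure of $F\ti$ in $I_F$, and similarly for $K$. We use
three standard results.

(a) The Artin map $I_F\to\Gal(F\ab/F)$ is onto, with kernel $P_F$. An idele
$y$ acts on $K\ab$ through $\N_Ky$, and if it acts trivially then
$\N_Ky\in P_K$. If $K$ is imaginary then $P_K=K\ti$, and $y$ fixes all the
ring class fields of $K$ iff $\N_Ky\in K\ti I_\QQ$.

(b) (Chevalley [Ch].) The closure of the unit group $U$ of a number field
in the finite ideles is $U\otimes\widehat\ZZ$. Hence $P_F=F\ti P_F^h$, and
the elements of finite order in $P_K$ are the roots of unity of $K$.

(c) (Grunwald--Wang [AT, Ch.~X, Theorem 1].) An element of $F\ti$ which is
an $h$th power in almost all completions lies in $F^{\times h}$ or in
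$a_0^{h/2}F^{\times h}$. Here $a_0=2+\sqrt2$ if $\sqrt2\in F$, and $a_0=2$
otherwise. If $i\in F$, the element lies in $F^{\times h}$.

The identity (1) is classical. Norm relations were combined with (c), for
computational purposes, in [BFHP].
\end{para}

\begin{lemma}
Let $t\in I_F$ have $2$-power order, with $t^h=1$ if $i\in F$. If
$\N_Kt\in P_K$ for all $K$, then $t\in T$.
\end{lemma}
\pf By 2.1(b), $x_K=\N_Kt$ is a root of unity in $K$. So $x_K=\pm1$ for
$K\ne\QQ(i)$, and $\N_{F/\QQ}t=1$. If $i\in F$ then $\prod x_K=1$ by (1).
Hence all $x_K$ are $\pm1$, and it is enough to treat $K\ne\QQ(i)$.

Choose a biquadratic field $B$ with $K\subset B\subseteq F$, taking
$B=K(i)$ if $i\in F$. Let $s=\N_{F/B}t$. By (1) for $B$ we have $s^2=\pm1$.
There is a prime $q\equiv3\pmod4$, unramified in $B$, which splits in $K$
but not completely in $B$. At a prime over $q$, the element
$x_K=\N_{B/K}s$ is the norm from $\QQ_q(i)$ to $\QQ_q$ of a fourth root of
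unity. So $x_K=1$. \qed

The next lemma is our local-global principle. Put
$Y=\{y\in I_F:y/\bar y\in T\}$.

\begin{lemma}
Suppose that $i\in F$ and let $y\in I_F$.

(i) $y$ fixes $\Omega_F$ iff $y\in P_FT$.

(ii) $y$ fixes $\Sigma_F$ iff $y\in F\ti Y$.

(iii) If $y$ fixes $\Omega_F^-$ then $y\in F\ti y_1$, where $y_1\in Y$ and
$\N_Ky_1$ is one and the same rational number for all imaginary $K$.
\end{lemma}
\pf (i) Clearly $P_FT$ fixes $\Omega_F$. Conversely, if $\N_Ky\in P_K$ for
all $K$, then $\N_{F/\QQ}y\in\QQ\ti$ and so $y^h\in P_F$ by (1). By 2.1(b)
and (c) we can write $y=zt$ with $z\in P_F$ and $t^h=1$. Then $t\in T$ by
Lemma 2.2.

(ii) If $y\in Y$ and $K$ is imaginary, then $\N_Ky$ is fixed by $c$, so it
lies in $I_\QQ$. Conversely, let $y$ fix $\Sigma_F$. Then $\N_K(y/\bar y)$
lies in $K\ti$ for imaginary $K$, and it is $1$ for real $K$. By (1) and
2.1(c) we have $y/\bar y=zt$ with $z\in F\ti$ and $t^h=1$. By Lemma 2.2,
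$t\in T$. Since $(z\bar z)^h=1$ and $z\bar z>0$, we have $z\bar z=1$. By
Hilbert's Theorem 90, $z=u/\bar u$ with $u\in F\ti$, and $y/u\in Y$.

(iii) Now $\N_Ky\in K\ti$ for imaginary $K$, so $(y/\bar y)^{h/2}\in F\ti$
by (2). Hence in the proof of (ii) we can take $t^{h/2}=1$. Let $y_1=y/u$.
For imaginary $K$, the element $x_K=\N_Ky_1$ lies in
$K\ti\cap I_\QQ=\QQ\ti$.

Let $K\ne K'$ be imaginary and different from $\QQ(i)$. Then $B=KK'$ does
not contain $i$. The element $\N_{F/B(i)}t$ has norm $1$ to every quadratic
subfield of $B(i)$, so its fourth power is $1$ by (1). Therefore
$\N_{F/B}t$ is trivial at the primes $q\equiv3\pmod4$ which split
completely in $B$. By (3), $x_K=x_{K'}$. Call this common value $x$. There
are $h$ imaginary fields $K$, and $\N_{F/\QQ}y_1=x^2$. So (2) reads
$x^{h-1}x_{\QQ(i)}=x^h$, and $x_{\QQ(i)}=x$ as well. \qed

We now compute $T_q$. The following lemma is familiar from the theory of
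Barnes--Wall lattices.

\begin{lemma}
Let $W$ be an elementary abelian $2$-group with basis $(\sigma_l)$, and
for a set $J$ of indices let $\pi_J=\prod_{l\in J}(1-\sigma_l)$. For
$\lambda=\sum a_J\pi_J\in\ZZ[W]$ the following are equivalent:
$\lambda\in\mm^f$; $2^f\mid\chi(\lambda)$ for all characters $\chi$ of
$W$; $2^f\mid2^{|J|}a_J$ for all $J$.
\end{lemma}
\pf The $\pi_J$ form a basis of $\ZZ[W]$. The third condition implies the
first, and the first implies the second. Finally, $\chi(\lambda)$ is the
sum of $2^{|J|}a_J$ over the subsets $J$ of $\{l:\chi(\sigma_l)=-1\}$. So
the second implies the third, by induction on $|J|$. \qed

Fix a prime $q$ and write $e=e(q)$. Let $w$ be the prime of $F$ given by
our embedding, and let $D\subseteq V$ be its decomposition group. Assume
that $\zeta_8\in F_w$. Let $\xi$ generate the roots of unity of $2$-power
order in $F_w$, and let $2^b$ be its order. We regard $\xi$ as an element
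of $F_q\ti$ whose other components are $1$. Put $j=0$ if $q$ is odd and
ramified in $F$, or if $q=2$ and $F_w=E_2$. Put $j=1$ otherwise, and let
$f=e+j$.

\begin{lemma}
We have $T_q=\xi^{\mm^f}$. The elements $\N_{E_q/F_w}\omega_q$ and
$\xi^{2^j}$ generate the same group.
\end{lemma}
\pf Write $V=D\times W$. The elements of $2$-power order in $F_q\ti$ are
the $\xi^\lambda$, where $\lambda=\sum\lambda_\sigma\sigma\in\ZZ[W]$ is
unique modulo $2^b$. An element $\delta\in D$ acts on them as an odd
integer $\kappa(\delta)$. So it does not matter whether $\mm$ is taken in
$\ZZ[V]$ or in $\ZZ[W]$.

For a character $\chi$ of $V$ put
$$s=\sum_{\sigma\in W}\lambda_\sigma,\qquad
s_\chi=\sum_{\sigma\in W,\ \chi(\sigma)=-1}\lambda_\sigma,\qquad
\kappa_\pm=\sum_{\delta\in D,\ \chi(\delta)=\pm1}\kappa(\delta).$$
The norm of $\xi^\lambda$ to the fixed field of $\ker\chi$ is
$\xi^{\lambda'}$, where the coefficient of $\tau\in W$ in $\lambda'$ is
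\begin{equation}
(s-s_\chi)\kappa_\pm+s_\chi\kappa_\mp\qquad\text{if }\chi(\tau)=\pm1.
\end{equation}
We have $\xi^\lambda\in T_q$ iff these numbers vanish modulo $2^b$ for all
$\chi$, including $\chi=1$. The restrictions of $\chi$ to $D$ and to $W$
are independent, and $\kappa_-$ is a multiple of $\kappa_+$ modulo $2^b$.
Taking first $\chi|_W=1$, we find that the conditions are
$s\kappa_+\equiv s_\chi(\kappa_+-\kappa_-)\equiv0$. That is,
\begin{equation}
g_1s\equiv g_2s_\chi\equiv0\pmod{2^b}\quad\text{for all }\chi,
\end{equation}
where $g_1$ is the greatest common divisor of $2^b$ and all $\kappa_+$,
and $g_2$ is that of $2^b$ and all $\kappa_+-\kappa_-$.

For odd $q$, inertia acts trivially on $\xi$ and Frobenius acts as $q$.
This gives the first four rows of the following table. In rows 1 and 3
we have $q\equiv1\pmod8$.
$$\begin{array}{c|l|l|c|c|c|c}
q&F_w&\text{values of }\kappa&b&g_1&g_2&j\\ \hline
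\text{odd}&\QQ_q&1&e&1&1&1\\
\text{odd}&\text{unramified quadratic}&1,q&e+1&1&2&1\\
\text{odd}&\text{ramified quadratic}&1,1&e&1&2&0\\
\text{odd}&E_q&1,1,q,q&e+1&2&4&0\\
2&\QQ_2(\zeta_8)&1,3,5,7&3&2&4&1\\
2&E_2&1,3,5,7\text{, each twice}&3&4&8&0
\end{array}$$
Note that $\chi(\lambda)=s-2s_\chi$. In rows 2--6 we have $g_2=2g_1$ and
$2^b/g_1=2^f$. So (5) says that $2^f\mid\chi(\lambda)$ for all $\chi$, and
Lemma 2.4 applies. In row 1 we have $f=b+1$, and $\lambda\in\mm^f$ implies
(5). Conversely, if (5) holds, we can make $s=0$ by changing $\lambda_1$
modulo $2^b$, and then $2^f\mid\chi(\lambda)$.

The norm from $E_q$ to $F_w$ raises $\omega_q$ to the power $2+2q$, $2$,
$1+q$, $1$, $2$, $1$ in the six rows. Since $\omega_q$ has order $2^{e+1}$
for odd $q$ and order $8$ for $q=2$, the second claim follows. \qed

\begin{lemma}
Suppose that $\zeta_8\in F$, and that $q$ is odd or $c\notin D$. Let
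$y\in F_q\ti$ and $y/\bar y\in T_q$.

(i) We have $y\in(F_q^+)\ti\xi^{\mm^{f-1}}$.

(ii) If $\N_Ky$ is the same element of $\QQ_q\ti$ for all imaginary $K$,
then $y\in(F_q^+)\ti T_q$.
\end{lemma}
\pf We are free to multiply $y$ by elements of $(F_q^+)\ti$. We call
$\chi$ odd if $\chi(c)=-1$.

Suppose first that $c\notin D$. Take $W=\langle c\rangle\times W'$. We may
assume that $y$ is $1$ at the primes $c\sigma w$, $\sigma\in W'$. At the
other primes $y$ agrees with $y/\bar y$, so $y=\xi^\lambda$ with
$\lambda\in\ZZ[W']$. Then $(1-c)\lambda\in\mm^f+2^b\ZZ[W]$, and (i) follows
from the third condition of Lemma 2.4, with $c$ in the basis.

For (ii), take the odd character which is trivial on $DW'$. It has
$s_\chi=\kappa_-=0$, so (4) vanishes for $\tau=c$. Hence the common norm is
$1$, and (4) vanishes modulo $2^b$, with both signs, for every odd $\chi$.
But these two numbers depend only on the restriction of $\chi$ to $DW'$,
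which is arbitrary. So $y\in T_q$.

Suppose now that $c\in D$ and $q$ is odd. Since $c\zeta_8=\zeta_8^{-1}$,
the extension $F_w/F_w^+$ is unramified and $\kappa(c)=q\equiv7\pmod8$.
The group $F_w\ti$ is the direct product of $\langle\xi\rangle$, a
profinite group of odd order, and the powers of a prime element of
$F_w^+$. Since $y/\bar y$ has $2$-power order, we may assume that
$y=\xi^\lambda$. Then $y/\bar y=\xi^{(1-q)\lambda}$. We are in row 2 or 4,
where $f\le b$. So $2\lambda\in\mm^f$, and $\lambda\in\mm^{f-1}$ by
Lemma 2.4.

For (ii), let $\chi|_D$ be the nontrivial unramified character. Then $\chi$
is odd, and the corresponding norm has component
$\xi^{g_1(s+(q-1)s_\chi)}$ at $w$. This does not depend on $\chi|_W$. So
$g_2s_\chi\equiv0$, and the common norm is $\xi^{g_1s}$. It lies in
$\QQ_q$, so it is $\pm1$. In row 2 we make it $1$ by multiplying $y$, if
necessary, by $\xi^{2^{b-1}}\in F_q^+$. In row 4 the other odd character
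of $D$ shows that the common norm is $\xi^{(1+q)s}=(\pm1)^{(1+q)/2}=1$. In
both cases (5) holds. \qed

Let now $L\subseteq F\ab$ be finite and Galois over $\QQ$. Put
$H=\Gal(LF/F)\subseteq G$ and let $\rho:I_F\to H$ be the Artin map. It
commutes with the Galois action. By Lemma 2.5 and the functoriality of
the Artin map,
\begin{equation}
\langle\theta_q\rangle=\langle\rho(\xi)^{2^j}\rangle.
\end{equation}

\begin{lemma}
Let $y\in I_{F^+}$. Then $\rho(y)=1$ in each of the following cases:

(i) $c$ inverts $H$;

(ii) $c$ inverts $[G,G]$ and $\N_{F^+/\QQ}y\in\QQ\ti$.
\end{lemma}
\pf Give $y$ arbitrary archimedean components, and let
$g\in\Gal(\overline\QQ/F^+)$ represent its Artin symbol. Then $\rho(y)$ is
the restriction of the transfer of $g$ to $F$. The transfer is a
homomorphism which sends $c$ to $1$, and sends $g$ to $g\cdot cgc^{-1}$ if
$g$ fixes $F$. This proves (i). In case (ii) choose the archimedean
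components so that the norm of $y$ is a principal idele. Then $g$ fixes
$\QQ\ab$, so it fixes $F$ and $g|_L\in[G,G]$. \qed

\noindent{\bf End of the proof of Theorem 1.} Let $F\supseteq F_L$ be
multiquadratic. We show that the three conditions are equivalent to the
inclusion of $L$ in $\Omega_F$, $\Omega_F^-$ and $\Sigma_F$. As $F$ can be
arbitrarily large, this proves the theorem.

We have $L\cap\FF\subseteq F$, so $L\subseteq F\ab$ iff $G^2$ is abelian.
All the statements imply this, so we assume it, and then $H=G^2$. If $q$
ramifies in $L$ then $j=0$. Otherwise $\rho(\xi)=\theta_q=1$. Thus
$\rho(\xi)$ and $\theta_q$ generate the same group for every $q$. Also $2$
splits in $\QQ(\sqrt{-7})\subset F$, so $c\notin D$ for $q=2$, and
Lemma 2.6 applies to every $q$.

(i) By Lemma 2.3(i), $L\subseteq\Omega_F$ iff $\rho(T_q)=1$ for all $q$. By
Lemma 2.5, $\rho(T_q)=\theta_q^{\mm^{e(q)}}$.

(ii) For imaginary $K$, the commutator subgroup of $\Gal(K\ab/\QQ)$ is
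$\Gal(K\ab/K)^{1-c}$, which is inverted by $c$. This property passes to
composita and to Galois subfields, so the condition is necessary.
Conversely, assume the condition and let $y_1$ be as in Lemma 2.3(iii). By
Lemma 2.6(ii), $y_1=y^+t$ with $y^+\in I_{F^+}$ and $t\in T$. For
imaginary $K$ we have $\N_{F^+/\QQ}y^+=\N_Ky_1\in\QQ\ti$. So $\rho(y^+)=1$
by Lemma 2.7(ii), and $\rho(t)=1$ by (i).

(iii) Ring class fields are generalized dihedral over $\QQ$. So it is
necessary that $c$ invert $G^2$, and we assume this. By Lemma 2.6(i) and
the inclusion $(1-c)\mm^{f-1}\subseteq\mm^f$, we have
$Y=I_{F^+}\prod_q\xi^{\mm^{f-1}}$. By Lemmas 2.3(ii) and 2.7(i),
$L\subseteq\Sigma_F$ iff $\theta_q^{\mm^{e(q)-1}}=1$ for all $q$. \qed

We turn to Theorem 2. Replacing $\alpha$ by $-\alpha$ changes nothing, so
we assume that $\alpha>0$. Let $\alpha'$ be the conjugate of $\alpha$. The
proof of the next lemma follows the usual argument for Schinzel's theorem
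on abelian binomials [Sc].

\begin{lemma}
If $\sqrt[n]\alpha\in\Omega$ then $n\mid48$. If moreover $16\mid n$, then
\begin{equation}
\N\alpha\in\QQ^{\times2},\quad\text{or}\quad d=2\text{ and }
\N\alpha\in2\QQ^{\times2}.
\end{equation}
Conversely, (7) implies $\alpha\in\mu_8\FF^{\times2}$.
\end{lemma}
\pf Let $\beta$ be the positive $n$th root of $\alpha$. Let
$\sigma\in\Gal(\Omega/\FF(\zeta_n))$ and write $\sigma\beta=\omega\beta$.
Since $\sigma$ commutes with every $\tau\in\Gal(\Omega/\FF)$, we get
$\tau\omega=\omega$. So $\omega\in\FF$ and $\omega^{24}=1$. Hence
$\beta^{24}\in\FF(\zeta_n)$. A real element of an abelian field is totally
real, so the conjugates of $\beta^{24}$ over $k$ are among
$\pm\beta^{24}$. Thus $\beta^{48}\in k$. As $\alpha$ is not a perfect
power, $n\mid48$.

For $n=16$ we get $\sqrt\alpha\in\FF(\zeta_{16})$. If $k(\sqrt\alpha)$ is
biquadratic then $\N\alpha$ is a square. Otherwise it is cyclic over $\QQ$
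and $\N\alpha\in d\QQ^{\times2}$. The square of its quartic character is
then the square of a character modulo $16$, so $d=2$.

Finally, an element of $k$ whose norm is a square is a square in $\FF$,
and $2+\sqrt2=\zeta_8^{-1}(1+\zeta_8)^2$ has norm $2$. \qed

\begin{para}
Let $L=k(\zeta_n,\sqrt[n]\alpha,\sqrt[n]{\alpha'})$. By Kummer theory
$A=\Gal(L/k(\zeta_n))$ embeds in $\mu_n\times\mu_n$. An element of $G$ acts
on $A$ by its cyclotomic exponent, composed with the interchange $S$ of
the two factors if it is nontrivial on $k$. In particular, $c$ inverts
$A\supseteq[G,G]$. If $n$ is even, $\mm$ acts on $A$ as the ideal
$(2,1-S)$. Since $(1-S)^2=2(1-S)$,
\begin{equation}
g^{\mm^l}=g^{2^{l-1}\mm}\qquad\text{for }g\in A,\ l\ge1.
\end{equation}

For odd $q$ put $\ell_q={\rm ord}_q$ and $m_q=2^{e(q)}$. Put $m_2=4$, and
define $\ell_2:\QQ_2\ti\to\ZZ_2$ by $z\in\pm2^\ZZ5^{\ell_2(z)}$. If $q=2$
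or $q\equiv\pm3\pmod8$, then $m_q=4$ and the Hilbert symbol $(2,z)_q$ is
$(-1)^{\ell_q(z)}$. For all other $q$ we have $8\mid m_q$ and $(2,z)_q=1$.
\end{para}

\begin{lemma}
Let $n=4$ or $8$, or let $n=16$ and assume (7). Then $L\subseteq\Omega$ iff
$n\mid m_q\ell_q(\N\alpha)$ for all $q$, and $n\mid2m_q\ell_q(\alpha)$ for
all $q$ which split in $k$.
\end{lemma}
\pf Since $\mu_8\subset\FF$, Lemma 2.8 shows that $L\FF/\FF$ is abelian. So
$G^2$ is abelian. The Artin symbol of $\omega_q$ fixes all roots of unity
of $2$-power order. For odd $q$ this is because they are unramified, and
for $q=2$ it is because $\N_{E_2/\QQ_2}\zeta_8=1$. Thus $\theta_q\in A$.

We claim that $\theta_q=(\zeta^{v(\alpha)},\zeta^{v(\alpha')})$ for some
primitive $n$th root of unity $\zeta$. Here $v$ is the normalized valuation
of $E_q$ if $q$ is odd, and $v=\frac12\ell_2\circ\N_{E_2/\QQ_2}$ if $q=2$.

For odd $q$ this holds because $\theta_q$ generates the inertia group of
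$LE_q/E_q$. For $q=2$, the norm of $\gamma\in E_2\ti$ is a square, so it
lies in $4^\ZZ25^{v(\gamma)}$. As $25^v\equiv1+24v\pmod{64}$, the Artin
symbol of $\gamma$ multiplies $\zeta_{64}$ by $\zeta_8^{-3v(\gamma)}$. By
the skew-symmetry of the octic Hilbert symbol, the Artin symbol of
$\zeta_8$ multiplies $\sqrt[8]\gamma$ by $\zeta_8^{3v(\gamma)}$. This gives
the claim for $n=4,8$. For $n=16$ write $\alpha\in\mu_8\gamma^2$ with
$\gamma\in\FF$, note that $v(\alpha)=2v(\gamma)$, and do the same for
$\alpha'$.

By (8), the condition $\theta_q^{\mm^e}=1$ of Theorem 1(i) becomes
$$2^ev(\alpha)\equiv2^{e-1}v(\N\alpha)\equiv0\pmod n.$$
For $z\in\QQ_q\ti$ we have $2^{e-1}v(z)=m_q\ell_q(z)$. If $q$ does not split
in $k$ then $2v(\alpha)=v(\N\alpha)$, and the two congruences coincide. The
lemma follows. \qed

\noindent{\bf End of the proof of Theorem 2.} (i) By 2.9 and Theorem 1(ii),
$L\subseteq\Omega$ implies $L\subseteq\Omega^-$. The set of $n$ with
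$\sqrt[n]\alpha\in\Omega$ is closed under divisors and least common
multiples. By Lemma 2.8 it remains to consider $n=3,4,8,16$.

For $n=3$ the group $G^2$ is an abelian $3$-group, so all $\theta_q$ are
trivial. For $n=4$ the conditions of Lemma 2.10 always hold. For $n=8$
they say that $(2,\N\alpha)_q=1$ for all $q$, that is,
$\N\alpha\in\mathcal N$.

For $n=16$ we may write $\N\alpha=a^2$ or $2a^2$ as in (7). The conditions
say that $(2,a)_q=1$ for all $q$, and that $(2,\alpha)_{\mathfrak q}=1$ at
the split primes $\mathfrak q$ of $k$. (Conjugate primes give the same
symbol, since $(2,\N\alpha)_q=1$.) At the other finite primes
$(2,\alpha)_{\mathfrak q}=(2,\N\alpha)_q=1$, and at the infinite primes the
symbol is trivial. By the Hasse norm theorem these are the conditions (a)
and (b) in the definition of $n(\alpha)$.

(ii) By Kummer theory $L\subseteq F\ab$. We check that $c$ inverts $H$. For
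$n=8,24$ we have $H=A$. For $n=16,48$ take positive $n$th roots of $\alpha$
and $\alpha'$. An element of $H$ sends $\zeta_n$ to $\pm\zeta_n$ and
multiplies these roots by elements of $\mu_{n/2}\subset F$, so it is again
inverted by $c$. Hence $\rho(I_{F^+})=1$ by Lemma 2.7(i).

By Lemma 2.3(iii) it is enough to show that $\rho(y)=1$ whenever
$y\in F_q\ti$, $y/\bar y\in T_q$, and $\N_Ky$ is the same element of
$\QQ_q\ti$ for all imaginary $K$. As in Lemma 2.10, $\rho(\xi)\in A$. By
Lemma 2.5, (8) and (6),
$$\rho(T_q)=\rho(\xi)^{\mm^{e+j}}=\rho(\xi)^{2^j\mm^e}=\theta_q^{\mm^e}=1.$$
So Lemma 2.6(ii) finishes the proof, unless $q=2$ and $c\in D$.

In that case choose the complement $W$ inside $\Gal(F/\QQ(\zeta_8))$ and
write $y/\bar y=\xi^\lambda$. Let $\pi\in F_2\ti$ have component $1+\xi$ at
$w$ and $1$ elsewhere. Then $\pi/\bar\pi=\xi$, so
$y\in(F_2^+)\ti\pi^\lambda$ and $\rho(\pi)^2=\rho(\xi)$. The norm of $\pi$
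to $\QQ_2$ is a power of $2$, so $\pi$ acts trivially on $\zeta_{16}$, and
$\rho(\pi)\in A$.

Let $\chi$ be a character of $V$ trivial on $D$. The elements
$\sigma\delta\in WD$ with $\kappa(\delta)\equiv\chi(\sigma)\pmod8$ form a
subgroup of index $4$ not containing $c$. Its fixed field $B$ is imaginary
and biquadratic, so $\N_{F/B}\xi^\lambda=1$ by (3). The component of this
norm at $w$ is $\xi^{\chi(\lambda)|D|/4}$, and $|D|=2^{3-j}$. Hence
$2^{2+j}\mid\chi(\lambda)$, so $\lambda\in\mm^{2+j}$ by Lemma 2.4. By (8)
and (6), $\rho(y)\in\rho(\pi)^{2^{1+j}\mm}=\theta_2^\mm=1$. \qed

\section{Related results}

Lemma 1.2 concerns the primes which split completely in $F$. We now show
that the condition of Theorem 1(i) in fact controls the whole
decomposition law of $L$, up to a set of primes of arbitrarily small
density.

\begin{theorem}
We have $L\subseteq\Omega$ iff for every $\epsilon>0$ there are a
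multiquadratic field $\tilde F$ and a modulus $M$ with the following
property. Outside a set of primes of density less than $\epsilon$, the
Frobenius class of $p$ in $G$ is determined by the set of quadratic
subfields of $\tilde F$ in which $p$ splits, together with the adapted
representations of $p$ modulo $M$ for these subfields.
\end{theorem}
\pf Suppose that $L'=L\cap\Omega\ne L$. The data depend only on the
Frobenius in a finite Galois field $R$ with
$L'\subseteq R\subset\Omega$, and
$\Gal(LR/L')=\Gal(L/L')\times\Gal(R/L')$. So among the primes split in
$L'$ with given data, the proportion $1/[L:L']\le1/2$ split in $L$. Any
rule therefore fails on a set of density at least $1/[L:\QQ]$.

Now let $L\subseteq\Omega$. Let $F=\QQ(i,\sqrt q:q\le X)\supseteq F_L$ have
degree $2^r$, and let $\tilde F=F(\sqrt{q_0})$ for a prime $q_0>X$. Then
$LF\subseteq\Omega_F$. Let $g\in V$ be the Frobenius of $p$. The case $g=1$
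is Lemma 1.2. We discard the primes for which $g=c$, or $g\ne1$ lies in the
decomposition group of some $q\le X$. Their density is at most $8r/2^r$,
which tends to $0$.

For the remaining $p$ with $g\ne1$, let $F_0\subset F_1$ be the
decomposition fields of $p$ in $F$ and $\tilde F$. They are imaginary, and
$[F_1:F_0]=2$. The group $\Gal(LF/F_0)$ has the abelian subgroup
$\Gal(LF/F)$ of index $2$. Its conjugacy classes outside this subgroup are
therefore cosets of its commutator subgroup. So the Frobenius class is
determined by the Frobenius in $L_0=LF\cap F_0\ab$. By Lemma 1.2 it is
enough to prove that $L_0\subseteq\Omega_{F_1}$.

Let $y\in I_{F_1}$ fix $\Omega_{F_1}$. It acts on $L_0$ through
$y_0=\N_{F_1/F_0}y$. Let $T^0$ be the group $T$ of $F_0$. We claim that
$y_0\in P_{F_0}T^0$. If $i\in F_0$ this is Lemma 2.3(i). Otherwise let
$2h=[F_1:\QQ]$. By (1) and 2.1(b), (c) there is $z\in P_{F_1}$ with
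$(y/z)^h=1$ or $a_0^{h/2}$, where $a_0\in F_1\cap F=F_0$. Taking norms, we
see that $y_0\in P_{F_0}t$ with $t^h=1$. Then $t\in T^0$ by Lemma 2.2.

For $q\le X$ the fields $F$ and $F_0$ have the same completion. So
$T_q^0=\N_{F/F_0}T_q$ by Lemma 2.5, and this group fixes $L_0$ because
$T_q$ fixes $LF$. For $q>X$ the field $L_0$ is unramified at $q$. Hence
$y$ fixes $L_0$. \qed

Next we record two consequences for class fields.

\begin{corollary}
(i) If $F$ is a multiquadratic field containing $i$, its Hilbert class
field lies in a compositum of ray class fields of quadratic subfields of
$F$.

(ii) $\Sigma\cap\QQ\ab$ is the maximal abelian extension of $\QQ$ of
exponent $4$.
\end{corollary}
\pf (i) The group $T$ consists of unit ideles, so Lemma 2.3(i) applies.

(ii) If $G$ is abelian, $c$ inverts $G^2$ iff $G^4=1$. In that case
$\theta_q^\mm=1$ for all $q$. Now $e(q)\ge2$ for odd $q$, and $\theta_2=1$
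since $\N_{E_2/\QQ_2}\zeta_8=1$. Apply Theorem 1(iii). \qed

So, given $M$, a prime of the form $x^2+ny^2$ for all $n$ up to a large
enough bound is a fourth power modulo $M$, and no stronger congruence is
forced. Kaplansky's theorem [Ka] on $x^2+32y^2$ and $x^2+64y^2$, and the
theorems of Brink [Br], are explicit instances of this phenomenon.

We end with the law which Theorem 2 predicts for the unit
$2+\sqrt3=\eta^2$, where $\eta=(\sqrt2+\sqrt6)/2$. Here
$F=\QQ(\zeta_{24})$. The shape of the formula was suggested by the
explicit reciprocity laws of Artin--Hasse type. The proof uses the idea
from [B] of reducing to finitely many test primes.

\begin{theorem}
Let $p\equiv1\pmod{24}$ and let $\PP$ be a prime of $\QQ(\zeta_{24})$ over
$p$. For $n=1,2,3,6$ write $p=x_n^2+ny_n^2$, with $x_n$ odd and
$x_n+iy_n\sqrt n\in\PP$. Then $\eta^{(p-1)/8}\equiv\zeta_8^E\pmod\PP$,
where
$$E=\frac{x_1y_1}2+x_2y_2-\frac{3x_3y_3}4+x_6y_6.$$
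In particular, if $p\equiv1\pmod{48}$, then $2+\sqrt3$ is a 16th power
modulo $p$ iff $8\mid E$.
\end{theorem}
\pf The field $F$ has class number $1$ and one prime $w$ over $2$. Let $U$
be the unit group of $F_w$, and let $\Gamma$ be its quotient by the units
of $F_w^+$ and the global units. Since $F_w/F_w^+$ is unramified,
$u\mapsto u/\bar u$ maps $U$ onto the group of elements of relative norm
$1$, which is isomorphic to $\mu_{24}\times\ZZ_2^4$. The global units map
onto $\mu_{24}$, because $1-\zeta_{24}$ is a unit. So
$\Gamma\cong\ZZ_2^4$.

The number $\eta$ is a unit of $F^+$, and $\N_{F^+/\QQ}(1+\eta)=-2$. By
Artin reciprocity and Lemma 2.7(i), the residue symbols
$\psi(\Pi)=(\eta/\Pi)_8$ and $\psi'(\Pi)=((1+\eta)/\Pi)_2$ are the values
at $\Pi$ of continuous characters of $\Gamma$.

Let $t_n(u)\in\QQ_2$ be the coefficient of $i\sqrt n$ in the $2$-adic
logarithm of the norm of $u$ to $\QQ_2(i\sqrt n)$. This is a continuous
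homomorphism on $\Gamma$. Since $p\equiv1\pmod 8$, we have $4\mid y_1,y_3$
and $2\mid y_2,y_6$. If $\Pi$ generates $\PP$, then
$$t_n(\Pi)=\sum_{l\ge0}\frac{(-n)^l}{2l+1}\left(\frac{y_n}{x_n}\right)^{2l+1}.$$
This is congruent to $x_ny_n$ modulo $32$ for $n=1,3$, and modulo $16$ for
$n=2,6$. Such $\Pi$ are dense in $U$, by Dirichlet's theorem for ray
classes. Hence $t_1/4$, $t_2/2$, $t_3/4$ and $t_6/2$ map $\Gamma$ into
$\ZZ_2$. We must prove that the characters $\psi$ and
$\zeta_8^{t_1/2+t_2-3t_3/4+t_6}$ of $\Gamma$ are equal.

In the table each prime $\PP$ is specified by the residues of $\zeta_8$
and $\eta$.
$$\begin{array}{r|r|r|c|c|c|c|c|r|r}
p&\zeta_8&\eta&x_1,y_1&x_2,y_2&x_3,y_3&x_6,y_6&\psi&E&\psi'\\ \hline
73&-10&28&3,8&1,6&5,4&7,-2&\zeta_8^5&-11&-1\\
73&10&-28&3,8&1,-6&5,4&7,2&\zeta_8^5&5&1\\
97&33&-34&9,4&5,6&7,4&1,-4&\zeta_8^7&23&1\\
193&-43&-4&7,12&11,6&1,8&13,-2&\zeta_8^4&76&1
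\end{array}$$
The two characters agree at these four primes. The homomorphisms $t_1/4$,
$t_2/2$, $t_3/4$ modulo $2$, together with $\psi'$ written additively, take
at them the values
$$(0,1,1,1),\quad(0,1,1,0),\quad(1,1,1,0),\quad(1,1,0,0).$$
These vectors are independent modulo $2$. So the four primes generate
$\Gamma/\Gamma^2$, and hence they generate $\Gamma$ topologically. \qed

\section*{References}
\begingroup\parindent0pt\parskip3pt

[AT] E. Artin and J. Tate, {\it Class field theory}, AMS Chelsea, 2009.

[B] C.N. Beli, {\it Four conjectures by Zhi-Hong Sun}, arXiv:2008.10718.

[BC] P. Barrucand and H. Cohn, {\it Note on primes of type $x^2+32y^2$,
class number, and residuacity}, J. Reine Angew. Math. 238 (1969), 67--70.

[BFHP] J.-F. Biasse, C. Fieker, T. Hofmann and A. Page, {\it Norm
relations and computational problems in number fields}, J. London Math.
Soc. 105 (2022), 2373--2414.

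[Br] D. Brink, {\it Five peculiar theorems on simultaneous representation
of primes by quadratic forms}, J. Number Theory 129 (2009), 464--468.

[Ch] C. Chevalley, {\it Deux th\'eor\`emes d'arithm\'etique}, J. Math. Soc.
Japan 3 (1951), 36--44.

[Co] D.A. Cox, {\it Primes of the form $x^2+ny^2$}, Wiley, 1989.

[E] R. Evans, {\it Residuacity of primes}, Rocky Mountain J. Math. 19
(1989), 1069--1081.

[FK] Y. Furuta and T. Kubota, {\it Central extensions and rational
quadratic forms}, Nagoya Math. J. 130 (1993), 177--182.

[H] F. Halter-Koch, {\it Konstruktion von Klassenk\"orpern und
Potenzrestkriterien f\"ur quadratische Einheiten}, Manuscripta Math. 54
(1986), 453--492.

[HW] R.H. Hudson and K.S. Williams, {\it Extensions of theorems of
Cunningham--Aigner and Hasse--Evans}, Pacific J. Math. 104 (1983),
111--132.

[K] L. K\"uhne, {\it Intersections of class fields}, arXiv:1709.00998.

[Ka] I. Kaplansky, {\it The forms $x+32y^2$ and $x+64y^2$}, Proc. Amer.
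Math. Soc. 131 (2003), 2299--2300.

[L] E. Lehmer, {\it On the quartic character of quadratic units}, J. Reine
Angew. Math. 268/269 (1974), 294--301.

[LW] P.A. Leonard and K.S. Williams, {\it The quadratic and quartic
character of certain quadratic units I}, Pacific J. Math. 71 (1977),
101--106.

[S] Z.H. Sun, {\it Quartic, octic residues and Lucas sequences}, J. Number
Theory 129 (2009), 499--550.

[Sc] A. Schinzel, {\it Abelian binomials, power residues and exponential
congruences}, Acta Arith. 32 (1977), 245--274.

\endgroup
\end{document}
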